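\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\HH}{\mathcal{H}}

\title{A Kruskal--Katona theorem for union closed set systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A union closed set system contains the union of every two of its members. Chase and Lovett found a barrier to the entropy approach to Frankl's conjecture: a system that is approximately union closed and has very many small sets. We determine exactly how many small sets true closure allows. For every $m$, one explicit union closed system with $m$ members has the most members of size at most $k$, for all $k$ at once. This extends the theorems of Reimer and of Balla, Bollob\'as and Eccles from the average size to the whole size distribution. We also prove the conjectures of Roberts and of Leck, Roberts and Simpson for systems generated by $\binom{t}{k}$ sets of size $k$, for all $t$ and $k$, and we extend Reimer's theorem to all product measures. Frankl's conjecture itself remains open.
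\end{abstract}

\section{Introduction}

Many questions about union closed set systems ask how small their members can be.

\begin{definition}[Union closed set system]
A nonempty system $\F$ of subsets of $[n]$ is \emph{union closed} if $A \cup B$ is a member whenever $A$ and $B$ are. We write $\F_k$, $\F_{\le k}$ and $\F_{\ge k}$ for its members of size exactly, at most, and at least $k$.
\end{definition}

Frankl's conjecture says that if $\F \ne \{\emptyset\}$ is union closed, then some element lies in at least half of its members. Gilmer \cite{gilmer} obtained a constant fraction by an entropy argument. The fraction was raised to $\psi=\frac{3-\sqrt5}{2}\approx 0.38197$ in \cite{ahs,cl,pebody,sawin}, and the best published value is about $0.38288$ \cite{cs,jiang}. Chase and Lovett \cite{cl} showed that $\psi$ is the limit of any argument that uses only the unions of most pairs. Their example consists of the sets of size about $\psi n$ together with the sets of size at least $(1-\psi)n$. It has $2^{(0.959\ldots+o(1))n}$ members, and almost all of them have size about $0.382n$.

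Exact closure rules this out. Reimer \cite{reimer} proved that the average size in a union closed system with $m$ members is at least $\frac12\log_2 m$. Balla, Bollob\'as and Eccles \cite{bbe} found the least possible average for every $m$, which settled a conjecture of Cz\'edli, Mar\'oti and Schmidt. The minimum is attained by the following system, called the Hungarian family in the survey \cite{bs}.

\begin{definition}[Hungarian family]
The \emph{binary order} sorts finite sets of positive integers by $\nu(A)=\sum_{i \in A}2^{i-1}$. Let $\I_r$ consist of the first $r$ sets in this order. Put $\HH_1=\{\emptyset\}$, and for $m=2^{d-1}+r$ with $1 \le r \le 2^{d-1}$ put
$$
\HH_m = 2^{[d-1]} \cup \{[d]\setminus C : C \in \I_r\}.
$$
\end{definition}

Since $\I_r$ is closed under taking subsets, $\HH_m$ is union closed. It has $m$ members, and $\HH_m \subset \HH_{m+1}$. A bound on the average does not limit the number of small sets, because a few large sets can offset many small ones. Our main theorem gives the exact limit at every size.

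\begin{theorem}
\label{thm:main}
Let $\F$ be a union closed set system with $m$ members. Then for every $k \ge 0$,
$$
|\F_{\le k}| \le |(\HH_m)_{\le k}|.
$$
In particular, if $m \le 2^d$ then $\F$ has at most $\sum_{i \le k}\binom{d}{i}$ members of size at most $k$.
\end{theorem}

\begin{corollary}
\label{cor:main}
Let $\F$ be a union closed set system with $m$ members.
\begin{enumerate}
\item[(i)] For every nondecreasing function $w$ we have $\sum_{A \in \F} w(|A|) \ge \sum_{A \in \HH_m} w(|A|)$.
\item[(ii)] The size of a uniformly random member of $\F$ stochastically dominates $\mathrm{Bin}(\lfloor \log_2 m \rfloor, \frac12)$.
\item[(iii)] Suppose that $|\F_{\le k}| \ge N$, and let $m_0$ be least such that $|(\HH_{m_0})_{\le k}| \ge N$. Then $|\F_{\ge \ell}| \ge |(\HH_{m_0})_{\ge \ell}|$ for every $\ell \ge 0$.
\end{enumerate}
\end{corollary}

The case $w(x)=x$ of (i) is the theorem of \cite{bbe}. Part (iii) determines, for all $N$ and $k$, the fewest unions that $N$ sets of size at most $k$ can generate.

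Roberts \cite{roberts} asked the same question for $N$ sets of size exactly $k$. He conjectured an extremal family, which for $N=\binom tk$ consists of all $k$-subsets of $[t]$. Leck, Roberts and Simpson \cite{lrs} settled the case $k=2$. They further conjectured that this family minimizes the number of unions of size at least $\ell$, for every $\ell$. For $N=\binom tk$, Ran\dj elovi\'c \cite{rand} proved Roberts's conjecture when $t$ is sufficiently large in terms of $k$. Jafari \cite{jafari} proved the stronger conjecture in several ranges where $\ell$ is close to $t$, including values of $N$ between binomial coefficients. Our second theorem proves both conjectures at $N=\binom tk$ with no restriction on $t$, $k$ or $\ell$.

\begin{theorem}
\label{thm:uniform}
Let $1 \le k \le t$, and let $\F$ be a union closed set system with $N \ge \binom tk$ members of size $k$. Then for every $\ell \ge k$,
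$$
|\F_{\ge \ell}| \ge \frac{N}{\binom tk}\sum_{j \ge \ell}\binom tj.
$$
\end{theorem}

Our last theorem is a version for measures. Fix $r_1,\dots,r_n \in (0,1)$. For $\tau>0$, let $\mu_\tau$ be the law of a random subset of $[n]$ that omits each $i$ independently with probability $r_i^\tau$. For an integer $\tau$, this is the law of a union of $\tau$ independent samples from $\mu_1$, so $\mu_\tau(\F) \ge \mu_1(\F)^\tau$ whenever $\F$ is union closed. The same inequality holds for a fractional number of samples.

\begin{theorem}
\label{thm:fractional}
Let $\F$ be a union closed set system. Then $\mu_\tau(\F) \ge \mu_1(\F)^\tau$ for every real $\tau \ge 1$.
\end{theorem}

Equality holds for $\F=2^S$ with $S \subseteq [n]$. When every $r_i$ is $\frac12$, differentiating at $\tau=1$ gives Reimer's theorem. Theorem~\ref{thm:fractional} also shows exactly where the barrier of \cite{cl} departs from true closure.

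\begin{example}
Let $\F$ be the system of Chase and Lovett, and take every $r_i=1-\psi$. Then $\mu_1(\F)=2^{-o(n)}$, and also $\mu_2(\F)=2^{-o(n)}$ because $(1-\psi)^2=\psi$. However, $\mu_\tau(\F)=2^{-\Omega(n)}$ for each fixed $1<\tau<2$.
\end{example}

\begin{corollary}
\label{cor:barrier}
Let $0<p \le \frac12$ and $\tau = 1/\log_2\frac{1}{1-p}$. Suppose that a union closed $\F \subseteq 2^{[n]}$ has $p$-biased measure at least $2^{-\delta n}$. Then $|\F| \ge 2^{(1-\tau\delta)n}$, and some element lies in at least a $\frac12(1-\tau\delta)$ fraction of its members.
\end{corollary}

Thus any union closed system on $[n]$ that retains a $2^{-o(n)}$ fraction of the small sets in their example has an element of frequency at least $\frac12-o(1)$. We do not prove Frankl's conjecture, and we do not improve its constant for general systems. The conjectures of \cite{roberts,lrs} also remain open for general $N$.

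\section{Preliminaries}

A \emph{down-set} is a set system closed under taking subsets. We use four classical results. The second is usually stated for sets of exactly the given sizes, and the form below follows by padding each set with new elements.

\begin{theorem}[Bollob\'as \cite{bollobas}]
\label{thm:bollobas}
Let $(A_i,B_i)_{i \in [M]}$ be pairs of finite sets such that $A_i \cap B_j=\emptyset$ if and only if $i=j$. Then $\sum_i \binom{|A_i|+|B_i|}{|A_i|}^{-1} \le 1$.
\end{theorem}

\begin{theorem}[Frankl \cite{frankl}, Kalai \cite{kalai}]
\label{thm:skew}
Let $(A_i,B_i)_{i \in [M]}$ be pairs of disjoint sets with $|A_i| \le k$ and $|B_i| \le s$. If $A_i \cap B_j \ne \emptyset$ whenever $i>j$, then $M \le \binom{k+s}{k}$.
\end{theorem}

\begin{theorem}[Kruskal \cite{kruskal}, Katona \cite{katona}]
\label{thm:kk}
Let $\D$ be a finite down-set. For every $j$, replace $\D_j$ by the first $|\D_j|$ sets of size $j$ in the binary order. The result is a down-set.
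\end{theorem}

\begin{theorem}[Harris \cite{harris}]
\label{thm:harris}
Under a product measure on $2^{[n]}$, any down-sets $\D^{(1)},\dots,\D^{(M)}$ satisfy $\Pr[\bigcap_i \D^{(i)}] \ge \prod_i \Pr[\D^{(i)}]$.
\end{theorem}

\section{Combinatorial claims}

We first attach to each member $A$ a set $g(A)$ that meets every member not contained in $A$. This is a complemented form of Reimer's compression lemma \cite{reimer}. He used it to obtain disjoint intervals in the cube, and then added up their volumes. The new step in Theorems~\ref{thm:main} and~\ref{thm:uniform} is to apply set-pair inequalities to the pairs $(A,g(A))$ instead.

\begin{claim}
\label{blockers}
For every union closed $\F \subseteq 2^{[n]}$ there is an injection $g:\F \to 2^{[n]}$ with the following properties.
\begin{enumerate}
\item[(a)] For $A,B \in \F$, we have $B \cap g(A)=\emptyset$ if and only if $B \subseteq A$.
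\item[(b)] The image $g(\F)$ is a down-set.
\item[(c)] If $g(B) \subseteq g(A)$, then $|B| \ge |A|+|g(A)\setminus g(B)|$.
\end{enumerate}
\end{claim}

\begin{proof}
Say that $T \subseteq [n]$ \emph{selects} $A \in \F$ if the members disjoint from $T$ are exactly the members contained in $A$. The set $[n]\setminus A$ selects $A$. Let $g(A)$ be the first set in the binary order that selects $A$. Then (a) holds, and it implies that $g$ is injective.

For (b), let $T \subseteq g(A)$. Some member, namely $A$, is disjoint from $T$. The union $B$ of all members disjoint from $T$ lies in $\F$, and $T$ selects $B$. So $T$ and $g(B)$ are disjoint from the same members, and hence $g(B) \cup (g(A)\setminus T)$ selects $A$. By the choice of $g(A)$,
$$
\nu(g(A)) \le \nu(g(B))+\nu(g(A))-\nu(T).
$$
Thus $\nu(T) \le \nu(g(B))$. Since $T$ selects $B$, this forces $T=g(B)$.

For (c), suppose that $g(B) \subsetneq g(A)$. Then $A$ is disjoint from $g(B)$, so $A \subsetneq B$ by (a). By (b), we can pass from $g(A)$ to $g(B)$ inside $g(\F)$ by deleting one element at a time. The corresponding member grows strictly at each step.
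\end{proof}

The next claim is a standard consequence of the Kruskal--Katona theorem.

\begin{claim}
\label{downset}
If $\D$ is a down-set with $m$ members, then $|\D_{\ge s}| \le |(\I_m)_{\ge s}|$ for every $s$.
\end{claim}

\begin{proof}
By Theorem~\ref{thm:kk}, we may assume that each $\D_j$ is an initial segment of the sets of size $j$. Suppose that $|\D_{\ge s}| > |(\I_m)_{\ge s}|$, and choose $G \in \D_{\ge s} \setminus \I_m$. We show that every $T \in \I_m$ with $|T|<s$ lies in $\D$. This gives $|\D|>m$, a contradiction.

Let $G' \in \D$ consist of the $|T|$ largest elements of $G$. It suffices to prove that $\nu(T) \le \nu(G')$. If not, the largest element $x$ of $T \triangle G'$ lies in $T$. As $|T|=|G'|$, the element $x$ exceeds some element of $G'$, and so it exceeds every element of $G \setminus G'$. Then $x$ is also the largest element of $T \triangle G$, and $\nu(T)>\nu(G)$. This is impossible, since $T \in \I_m$ and $G \notin \I_m$.
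\end{proof}

\begin{claim}
\label{convex}
Let $k,N \ge 1$ and $\sigma \ge 0$ be integers with $N \ge \binom{k+\sigma}{k}$. Let $s_1,\dots,s_N \ge 0$ be integers with $\sum_i \binom{k+s_i}{k}^{-1} \le 1$. Then $\sum_i \binom{s_i}{e} \ge N\binom{\sigma}{e}$ for every integer $e \ge 0$.
\end{claim}

\begin{proof}
Put $b(s)=\binom se$ and $y(s)=\binom{k+s}{k}^{-1}$. The differences $b(s+1)-b(s)$ are nonnegative and nondecreasing in $s$. The differences $y(s)-y(s+1)=\frac{k}{k+s+1}\,y(s)$ are positive and decreasing. Hence their ratio is nonnegative and nondecreasing. If $c$ is the value of this ratio at $s=\sigma$, then $b(s)+c\,y(s)$ is minimized at $s=\sigma$. Summing over $i$ gives
$$
\sum_i b(s_i) \ge N b(\sigma)+c\Big(N y(\sigma)-\sum_i y(s_i)\Big) \ge N b(\sigma). \qedhere
$$
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $m=1$ is trivial, so write $m=2^{d-1}+r$ with $1 \le r \le 2^{d-1}$. All members of $\HH_m$ have size at most $d$, so we may assume that $k<d$. Let $s=d-k$, and let $g$ be given by Claim~\ref{blockers}. We count the members $A \in \F_{\le k}$ in two groups, according to the size of $g(A)$.

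List those with $|g(A)| \le s$ as $A_1,\dots,A_M$, in nondecreasing order of size. If $i>j$ then $A_i \not\subseteq A_j$, so $A_i$ meets $g(A_j)$. Also $A_i$ is disjoint from $g(A_i)$. Theorem~\ref{thm:skew} gives
$$
M \le \binom{d}{k}=\binom{d-1}{k}+\binom{d-1}{k-1}.
$$

Next consider those with $|g(A)| \ge s+1$. The image of $g$ is a down-set with $m$ members, so by Claim~\ref{downset} there are at most $|(\I_m)_{\ge s+1}|$ of them. Since $\I_m = 2^{[d-1]} \cup \{C \cup \{d\}: C \in \I_r\}$, this number is
$$
\sum_{j \ge d-k+1}\binom{d-1}{j}+|(\I_r)_{\ge d-k}|=\sum_{i \le k-2}\binom{d-1}{i}+|(\I_r)_{\ge d-k}|.
$$

Adding the two bounds, we get
\begin{equation}
\label{eq:count}
|\F_{\le k}| \le \sum_{i \le k}\binom{d-1}{i}+|(\I_r)_{\ge d-k}| = |(\HH_m)_{\le k}|,
\end{equation}
where the equality holds because $|[d]\setminus C| \le k$ exactly when $|C| \ge d-k$. The last sentence of the theorem follows because $\HH_m \subseteq 2^{[d']}$ whenever $m \le 2^{d'}$.
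\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Theorem~\ref{thm:main}, $|\F_{\ge \ell}| \ge |(\HH_m)_{\ge \ell}|$ for every $\ell$. Multiplying by $w(\ell)-w(\ell-1)$ and summing over $\ell \ge 1$ gives (i). In (iii), the theorem gives $m \ge m_0$, and so $\HH_m \supseteq \HH_{m_0}$.

Part (ii) is immediate if $m=2^d$, as then $\HH_m=2^{[d]}$. Otherwise write $m=2^{d-1}+r$ with $1 \le r<2^{d-1}$, so that $\lfloor \log_2 m\rfloor=d-1$. Let $\beta=\Pr[\mathrm{Bin}(d-1,\frac12) \le k]$. A $\beta$ fraction of the subsets of $[d-1]$ have size at least $d-1-k$. By Theorem~\ref{thm:harris}, at most a $\beta$ fraction of the members of the down-set $\I_r$ do. Hence $|(\HH_m)_{\le k}| \le \beta 2^{d-1}+\beta r=\beta m$, by the formula in \eqref{eq:count}.
\end{proof}

\section{Proof of the bound for uniform generators}

We apply Bollob\'as's inequality once for each member of $\F$. This is a double count in the style of the LYM inequality, which Jafari \cite{jafari} also uses for this problem.

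\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Let $g$ be given by Claim~\ref{blockers}. For $T \in g(\F)$, let $\mathcal{A}(T)$ be the set of all $A \in \F_k$ with $T \subseteq g(A)$. Take distinct $A,A' \in \mathcal{A}(T)$. Then $A' \not\subseteq A$, so $A'$ meets $g(A)$. On the other hand, $A'$ is disjoint from $g(A') \supseteq T$. So $A'$ meets $g(A)\setminus T$. Theorem~\ref{thm:bollobas} therefore applies to the pairs $(A,g(A)\setminus T)$, and gives
\begin{equation}
\label{eq:local}
\sum_{A \in \mathcal{A}(T)} \binom{k+|g(A)\setminus T|}{k}^{-1} \le 1.
\end{equation}

Keep only the terms of \eqref{eq:local} with $|g(A)\setminus T| \ge \ell-k$. If any term remains, then the member $B$ with $g(B)=T$ has size at least $\ell$, by Claim~\ref{blockers}(c). Now sum over $T \in g(\F)$. Every subset of $g(A)$ lies in $g(\F)$, so we obtain
$$
|\F_{\ge \ell}| \ge \sum_{A \in \F_k}\ \sum_{e \ge \ell-k}\binom{|g(A)|}{e}\binom{k+e}{k}^{-1}.
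$$

The case $T=\emptyset$ of \eqref{eq:local} shows that the $N$ numbers $|g(A)|$, $A \in \F_k$, satisfy the hypothesis of Claim~\ref{convex} with $\sigma=t-k$. Hence
$$
|\F_{\ge \ell}| \ge N\sum_{e \ge \ell-k}\binom{t-k}{e}\binom{k+e}{k}^{-1}=\frac{N}{\binom tk}\sum_{e \ge \ell-k}\binom{t}{k+e},
$$
where we used the identity $\binom{t}{k+e}\binom{k+e}{k}=\binom tk\binom{t-k}{e}$.
\end{proof}

\section{Proof of the bound for product measures}

Here we return to Reimer's idea of adding up the measures of disjoint events. We replace compression by Harris's inequality and a double count over covers. For $A,B \in \F$, write $A \lessdot B$ if $A \subsetneq B$ and no member of $\F$ lies strictly between them. Put
$$
\mu=\mu_1, \qquad \lambda_i=\ln(1/r_i), \qquad \pi(D)=\prod_{i \in D}(1-r_i), \qquad c(D)=-\ln(1-\pi(D)),
$$
where $c(D)$ is defined for nonempty $D$. Let $X$ have the law $\mu$ conditioned on $\F$.

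\begin{claim}
\label{volume}
If $\F$ is union closed, then
$$
\ln \mu(\F) \le \E \sum_{B:\, X \lessdot B} c(B\setminus X)-\E\sum_{i \notin X}\lambda_i.
$$
\end{claim}

\begin{proof}
Let $S \sim \mu$. For $A \in \F$, let $E_A$ be the event that $S$ contains $A$ but contains no $B$ with $A \lessdot B$. On this event, every member $A' \subseteq S$ is contained in $A$. Indeed, otherwise $A \cup A' \subseteq S$ would be a member strictly above $A$, and it would contain some $B$ with $A \lessdot B$. So the events $E_A$ are pairwise disjoint.

Condition on $A \subseteq S$, and apply Theorem~\ref{thm:harris} to the events $B \setminus A \not\subseteq S$. This gives
$$
\Pr[E_A] \ge \pi(A)\prod_{B:\, A \lessdot B}\big(1-\pi(B\setminus A)\big)=\mu(A)\exp\Big(\sum_{i \notin A}\lambda_i-\sum_{B:\, A \lessdot B}c(B\setminus A)\Big).
$$
The left sides sum to at most $1$ over $A \in \F$. Take logarithms and apply Jensen's inequality.
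\end{proof}

\begin{claim}
\label{covers}
If $\F$ is union closed, then
$$
\E \sum_{B:\, X \lessdot B} c(B\setminus X) \le \E\sum_{i \in X}\frac{\lambda_i r_i}{1-r_i}.
$$
\end{claim}

\begin{proof}
Let $A \lessdot B$, put $D=B \setminus A$, and take any $i \in D$. The function $-\ln(1-x)/x$ is increasing on $(0,1)$, and $\pi(D) \le 1-r_i$. Therefore
$$
\mu(A)\,c(D)=\mu(B)\cdot\prod_{j \in D}r_j\cdot\frac{c(D)}{\pi(D)} \le \mu(B)\cdot r_i\cdot\frac{\lambda_i}{1-r_i}.
$$
Now fix $B$. If $A \lessdot B$ and $A' \lessdot B$ with $A \ne A'$, then $A \cup A'$ is a member strictly above $A$ and contained in $B$, so it equals $B$. Thus the sets $B\setminus A$ with $A \lessdot B$ are pairwise disjoint, and the elements $i$ chosen from them are distinct. It follows that
$$
\sum_{A:\, A \lessdot B}\mu(A)\,c(B\setminus A) \le \mu(B)\sum_{i \in B}\frac{\lambda_i r_i}{1-r_i}.
$$
Sum over $B \in \F$ and divide by $\mu(\F)$.
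\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fractional}]
Let $L(\tau)=\ln\mu_\tau(\F)$. Differentiating $\mu_\tau(A)=\prod_{i \in A}(1-r_i^\tau)\prod_{i \notin A}r_i^\tau$, and then using Claims~\ref{covers} and~\ref{volume}, we get
$$
L'(1)=\E\sum_{i \in X}\frac{\lambda_i r_i}{1-r_i}-\E\sum_{i \notin X}\lambda_i \ge L(1).
$$
This holds for every choice of the $r_i$. Applying it with $r_i^\tau$ in place of $r_i$ gives $\tau L'(\tau) \ge L(\tau)$ for all $\tau>0$. Hence $L(\tau)/\tau$ is nondecreasing, which proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:barrier}]
Take every $r_i=1-p$. Then $\tau \ge 1$ and $\mu_\tau$ is the uniform measure, so Theorem~\ref{thm:fractional} gives $|\F|/2^n \ge 2^{-\tau\delta n}$. By Reimer's theorem, the average size of a member is at least $\frac12(1-\tau\delta)n$. Averaging over the $n$ elements completes the proof.
\end{proof}

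\end{document}
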